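\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\cC{\mathcal C}\def\fS{\mathfrak S}
\def\ot{\otimes}\def\Hom{\mathrm{Hom}}\def\Sym{\mathrm{Sym}}\def\Tor{\mathrm{Tor}}

\title{On the Higher Secants of Spinor Varieties and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all the secant varieties of spinor varieties, Grassmannians and Lagrangian Grassmannians. In any given degree, the modules of equations and of syzygies are expressed by a finite formula which does not depend on the rank, and their multiplicities have rational generating series. The equations of degree $r+1$ of the $r$-th secant variety behave like minors: they generate its ideal up to a term of lower order, and they define it as a scheme at every sum of $r$ distant points. We also prove a conjecture of Manivel on quartics.
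\end{abstract}

\section{Introduction}

For a projective variety $X$, let $\sigma_r=\sigma_r(X)$ be the closure of the union of the spans of $r$ points of $X$, so that $\sigma_1=X$. Manivel \cite{M} determined the cubic equations of $\sigma_2$ when $X\subset\PP\Delta_+$ is the spinor variety of type $D_n$. His answer has a growing number of irreducible components, but it can be compressed into three terms:
\begin{equation}\label{cubic}
I_3(\sigma_2)^\vee=S^3\Delta_+-V_{2\omega_n}\ot\Delta_++V_{\omega_n+\omega_{n-2}} .
\end{equation}
The first two are a naive count of conditions. The error in this count is a single irreducible module, however large $n$ is. Our purpose is to show that this is a general phenomenon.

In \cite{M} the same multiplicities were found for Grassmannians and Lagrangian Grassmannians, the stability in $n$ was conjectured for quartics, and a theory of minors for these varieties was proposed as a goal. Precise results on equations have mostly concerned $r=2$ \cite{LW,MM}. For arbitrary $r$, one knows that $\sigma_r$ is defined as a set in bounded degree, by Draisma and Eggermont \cite{DE} for Grassmannians and by Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST} for spinor varieties. Laudone \cite{La} states degree bounds for the syzygies in the case of Grassmannians; we will not use them. None of this describes the modules of equations or of syzygies. For Segre varieties and their secants, Snowden \cite{Sn} proved finiteness and rationality theorems for these modules, in each degree. His approach rests on finite generation under pull-backs, which already fails for the quadrics containing the spinor variety \cite{CDEST}.

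We treat the three series of varieties together. Theorem~\ref{rings} expresses the coordinate rings of all their secant varieties through one exponential formula, which involves only finitely many integers in each degree. Theorem~\ref{syz} shows that for any $r$, $p$ and $d$, the $p$-th syzygies of degree $d$ of $\sigma_r$ are given by a finite formula like \eqref{cubic}, valid in every rank, and that their multiplicities have a rational generating series. To our knowledge this is new even for the syzygies of the Pl\"ucker embeddings. Theorems~\ref{minors1} and~\ref{minors2} concern the equations of degree $r+1$, the analogues of minors. They generate the ideal up to a term of lower order, and they generate it exactly near any sum of $r$ distant points. In the last section we prove the conjecture of \cite{M} and correct one of its statements on quartics.

The starting point is skew Howe duality, which turns equations of degree $d$ into functions on the orthonormal frames of $\mathbb R^d$, $\CC^d$ or $\mathbb H^d$. The stability of multiplicities is then immediate, and the last term of \eqref{cubic} becomes Gleason's theorem on frame functions \cite{Gl}. The difficulty is that one must control the ranks of infinitely many matrices, one for each representation of a compact group, and these ranks could drop sporadically. Theorem~\ref{gap} rules this out. It is a spectral gap theorem, modelled on the description of the essential spectrum in the $N$-body problem through graded $C^*$-algebras \cite{BG}, and it uses a lemma of Yuncken \cite{Y}.

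The formulas are obtained one degree at a time, and we give no explicit bound for their size. We do not settle the question, raised in \cite{CDEST}, whether the ideals of the secant varieties of spinor varieties are generated in bounded degree.

\section{Secant varieties and frames}

\subsection{Three series}

We work over $\CC$. Throughout, $X\subset\PP V$ is the closed $G$-orbit in one of the following modules $V=V_\omega$, and $K_d$ is the compact group in the last column.
\[
\begin{array}{ccccc}
X&G&V&H&K_d\\ \hline
\text{spinor variety}&\mathrm{Spin}_{2n}&\Delta_+&\CC^n&O(d)\\
G(m,m+n)&GL_{m+n}&\wedge^m\CC^{m+n}&\CC^n\oplus\CC^m&U(d)\\
LG(n,2n)&Sp_{2n}&V_{\omega_n}&\CC^n\ot\CC^2&Sp(d)
\end{array}
\]
We fix a line of the table. An object is \emph{independent of $X$} if it does not depend on $n$ and $m$.

The group $K_d$ acts on $H^{\oplus d}$ as on $n$ copies of its standard representation, plus $m$ copies of the dual in the second line. In each case the subgroup $O(d)\subset K_d$ acts on $H\ot\CC^d$ through the second factor. Let
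\[
\Lambda_d=\wedge(H^{\oplus d})=(\wedge H)^{\ot d},\qquad V_{d,\mu}=\Hom_{K_d}(W_\mu,\Lambda_d),
\]
where the $W_\mu$ are the irreducible representations of $K_d$, and $W_0$ is the trivial one. Skew Howe duality \cite{H1,H2} consists in the following facts. (In physics, $K_d$ is the replica symmetry of free fermions; see e.g.\ \cite{LaM}.)
\begin{enumerate}
\item $\wedge H$ is a $G$-module, unitary for a maximal compact subgroup, and the actions of $G$ and $K_d$ on $\Lambda_d$ commute.
\item The non zero $V_{d,\mu}$, for a given $d$, are distinct irreducible $G$-modules.
\item $V_{d,0}$ is the Cartan power $V_{d\omega}$, with highest weight vector $1$.
\end{enumerate}
For spinors, $\mu$ is a partition whose columns satisfy $\mu'_1+\mu'_2\le d$. The module $V_{d,\mu}$ is non zero exactly when $\mu_1\le n$, and its highest weight is then
\begin{equation}\label{weight}
d\omega_n-(\mu'_n,\ldots,\mu'_1).
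\end{equation}
The other two series are similar: $V_{d,\mu}$ stays at a fixed distance from the Cartan power when the rank grows. By a \emph{standard product} we mean an expression
\[
S_{\pi_1}(V_{a_1,\mu_1})\ot\cdots\ot S_{\pi_s}(V_{a_s,\mu_s}),
\]
where the $S_{\pi_i}$ are Schur functors. Its degree is $\sum a_i|\pi_i|$ and its length is $\sum|\pi_i|$. A \emph{universal expression} is a finite integer combination of standard products, all the data being independent of $X$. For each $X$ it defines a virtual $G$-module.

\subsection{Block subgroups}

We order the partitions $P$ of the set $\{1,\ldots,d\}$ by refinement, so that the largest one, $\hat1$, has a single block. We write $|P|$ for the number of blocks. Let $K_P\subset K_d$ be the corresponding block diagonal subgroup. Then
\[
V_P:=\Lambda_d^{K_P}=\bigotimes_{B\in P}V_{|B|\omega}\subset V^{\ot d}.
\]
The symmetric group $\fS_d\subset K_d$ permutes the factors of $V^{\ot d}$. No signs occur, since $V\subset\wedge^{\rm even}H$. For any representation $W$ of $K_d$, put
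\[
N^r(W)=\sum_{|P|\le r}W^{K_P}.
\]

\begin{lemma}\label{dual}
As subspaces of $S^dV$, we have $\CC[\sigma_r]_d^\vee=N^r(\Lambda_d)^{\fS_d}$.
\end{lemma}

\begin{proof}
The left hand side is spanned by the powers $(x_1+\cdots+x_r)^d$, with $x_i$ in the cone over $X$. By homogeneity it is spanned by the monomials $x_1^{a_1}\cdots x_r^{a_r}$ of degree $d$. Since the $x^a$ span $V_{a\omega}$, this is the symmetrization of $N^r(\Lambda_d)$.
\end{proof}

\section{Relations between invariants}

In this section $d$ is fixed and $K=K_d$. We only use two properties of the block subgroups:
\begin{enumerate}
\item[(i)] the identity components $K_P^\circ$ and $K_Q^\circ$ generate $K^\circ_{P\vee Q}$;
\item[(ii)] if $P\not\le Q$, then $K_P\cap K_Q$ has Haar measure zero in $K_P$.
\end{enumerate}

\subsection{A graded algebra}

Consider the $C^*$-algebra of bounded families $(a_W)$ of endomorphisms of the irreducible unitary representations $W$ of $K$, with the supremum norm. It acts on every unitary representation, and it contains the complex measures on $K$. Let $\cC_P$ be the closure of the space of absolutely continuous measures on $K_P$. Every irreducible representation $F$ of $K_P$ occurs in some $W$. By the Peter--Weyl theorem, $\cC_P$ is therefore the algebra of families $(a_F)$ with $\|a_F\|\to0$. In particular, a projector with entries in $\cC_P$ vanishes on \emph{almost all} $F$, meaning all but finitely many.

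The next lemma is due to Yuncken \cite[Theorem 6.4]{Y}. We include a short proof.

\begin{lemma}\label{product}
$\cC_P\cC_Q\subset\cC_{P\vee Q}$.
\end{lemma}

\begin{proof}
Let $e$ and $f$ be isotypic projectors for $K_P^\circ$ and $K_Q^\circ$. By (i) and Baire's theorem, the image of the multiplication map $(K_P^\circ\times K_Q^\circ)^k\to K^\circ_{P\vee Q}$ has non empty interior for some $k$. This map is real analytic and its source is connected, so it is a submersion outside a set of measure zero. Hence $(ef)^k$ is an absolutely continuous measure on $K_{P\vee Q}$. On any irreducible representation of this group,
\[
\|ef\|^{2k}=\|(efe)^k\|\le\|(ef)^k\| ,
\]
and the right hand side tends to zero. So $aefb\in\cC_{P\vee Q}$ for all $a\in\cC_P$ and $b\in\cC_Q$. The elements $ae$ and $fb$ span dense subspaces of $\cC_P$ and $\cC_Q$, and the claim follows.
\end{proof}

\begin{lemma}\label{restrict}
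If $a_P\in\cC_P$ for each $P$, then $\|\sum_{P\le Q}a_P\|\le\|\sum_Pa_P\|$ for all $Q$.
\end{lemma}

\begin{proof}
We may suppose that $a_P$ is an absolutely continuous measure on $K_P$. By (ii), $b=\sum_{P\le Q}a_P$ is the restriction to $K_Q$ of the measure $a=\sum_Pa_P$. Let $\phi_j\in L^2(K/K_Q)$ be the normalized characteristic function of the ball of radius $1/j$ around the base point, for an invariant metric. The function $g\mapsto\langle g\phi_j,\phi_j\rangle$ converges pointwise to the characteristic function of $K_Q$. For $\xi,\eta\in W$, dominated convergence gives
$\langle a(\xi\ot\phi_j),\eta\ot\phi_j\rangle\to\langle b\xi,\eta\rangle$. Hence $\|b\|\le\|a\|$.
\end{proof}

By M\"obius inversion each $\|a_P\|$ is bounded by a constant times $\|\sum a_P\|$. So the sum $\cC=\sum_P\cC_P$ is direct and closed, and by Lemma~\ref{product} it is a $C^*$-algebra. The same lemma shows that the \emph{restrictions}
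\[
a\mapsto a|_Q=\sum_{P\le Q}a_P
\]
are $*$-homomorphisms. We apply them entrywise to matrices. They preserve positivity, commute with the functional calculus for continuous functions vanishing at zero, and satisfy $(a|_P)|_Q=a|_{P\wedge Q}$. The element $a|_Q$ acts on any unitary representation of $K_Q$. Finally,
\begin{equation}\label{top}
\text{if $a|_P=0$ for all $P<Q$, then $a|_Q$ has its entries in $\cC_Q$.}
\end{equation}

\subsection{Local spaces}

We call \emph{local space} an orthogonal projector $E\in M_k(\cC)$ such that $E|_P\le E$ for all $P$. We identify it with the family of its images $E(W)\subset W\ot\CC^k$. Restricting the inequality, we get $E|_P\le E|_Q$ for $P\le Q$. In particular each $E|_Q$ is local.

The basic example is the projector $p_P$ onto $W^{K_P}$. Its restriction to $Q$ is $p_P$ if $P\le Q$, and zero otherwise. Direct sums of local spaces are clearly local. The key result is that kernels and images are local too.

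\begin{theorem}\label{gap}
Let $E\in M_k(\cC)$ be a local space and $c:\CC^k\to\CC^l$ a linear map. Then
\[
Z(W)=E(W)\cap\ker(1\ot c)\qquad\text{and}\qquad B(W)=(1\ot c)E(W)
\]
are local spaces. Their restrictions to $P$ are obtained by replacing $E$ with $E|_P$.
\end{theorem}

\begin{proof}
Let $T=cE$ and $A=T^*T$. Say that a positive element $a$ \emph{has a gap} if its spectrum misses some interval $(0,\epsilon)$. The projector $\chi(a)$ onto its image is then a continuous function of $a$. It has entries in $\cC$, and its formation commutes with restrictions.

{\it First step.} We prove by induction on $Q$ that $A|_Q$ has a gap. For $P<Q$, the induction hypothesis allows us to define
\[
Z_P=E|_P-\chi(A|_P)\in M_k(\cC).
\]
This is the projector onto the kernel of $c$ in $E|_P$. We have $Z_P|_P=Z_P$, and there is $\epsilon>0$ such that $A|_P+Z_P\ge\epsilon E|_P$ for all $P<Q$. Since $E|_P\le E|_Q$, the image of $Z_P$ lies in the kernel of $c$ in $E|_Q$. This means that
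\begin{equation}\label{orth}
A|_Q\,Z_P=Z_P\,A|_Q=0 .
\end{equation}
Now put
\[
\Box=A|_Q+\sum_{P<Q}Z_P ,
\]
and let $D$ be the positive part of $\epsilon E|_Q-\Box$. For $P<Q$ we have $\Box|_P\ge A|_P+Z_P\ge\epsilon E|_P$, so that $D|_P=0$. Since $D|_Q=D$, it follows from \eqref{top} that $D\in M_k(\cC_Q)$.

Thus $\|D\|\le\epsilon/2$ on almost all irreducible representations $F$ of $K_Q$. On such an $F$, let $\xi$ be a unit eigenvector of $A|_Q$ with eigenvalue $\lambda>0$. It belongs to $E|_Q(F)$, and it is killed by each $Z_P$ because of \eqref{orth}. Therefore
\[
\lambda=\langle\Box\xi,\xi\rangle\ge\epsilon-\langle D\xi,\xi\rangle\ge\epsilon/2 .
\]
The remaining $F$ contribute finitely many eigenvalues. So $A|_Q$ has a gap.

{\it Second step.} Taking $Q=\hat1$, we see that $T^*T$ has a gap, and so does $TT^*$. Hence $Z=E-\chi(T^*T)$ and $B=\chi(TT^*)$ have entries in $\cC$, and their restrictions are as stated. The inequalities $Z|_P\le Z$ and $B|_P\le B$ follow from $E|_P\le E$.
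\end{proof}

Sums and intersections can be expressed through direct sums, kernels and images. So every space built from the $W^{K_P}$ by these operations is local. Its restriction to $Q$ is built in the same way, after replacing $W^{K_P}$ by zero whenever $P\not\le Q$.

\begin{corollary}\label{finite}
Let $E'\le E$ be local spaces with the same restriction to every $P<Q$. Then $E'|_Q(F)=E|_Q(F)$ for almost all irreducible representations $F$ of $K_Q$.
\end{corollary}

\begin{proof}
By \eqref{top}, the projector $E|_Q-E'|_Q$ has entries in $\cC_Q$.
\end{proof}

For example, take for $E$ the space of relations $\sum_Pf_P=0$ with $f_P\in W^{K_P}$, and $E'=\sum_{P<Q}E|_P$. We find that all relations, in all representations of $K$, come from finitely many representations of the block subgroups. This is the generalization of Gleason's theorem that lies behind our formulas.

\section{Decomposition formulas: coordinate rings}

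\subsection{Connected parts}

Let $E$ be a local space and $Q$ a partition. Consider the chain complex of the poset $\{P\le Q\}$ with coefficients in $E$. Its term of degree $j$ is
\[
\bigoplus_{P_0<\cdots<P_j\le Q}E|_{P_0},
\]
and its differential is the alternating sum of the deletions of the $P_i$. The deletion of $P_0$ uses the inclusion $E|_{P_0}\subset E|_{P_1}$. Since the poset has a largest element, this complex is a resolution of $E|_Q$. Let $\kappa_Q(E)$ be its quotient by the chains with $P_j<Q$.

\begin{lemma}\label{connected}
The complex $\kappa_Q(E)$ is exact on almost all irreducible representations of $K_Q$.
\end{lemma}

\begin{proof}
Let $R<Q$ and $\tau P=P\wedge R$. After restriction to $R$, the coefficient of a chain starting at $P_0$ is $E|_{\tau P_0}$, which does not change if $P_0$ is replaced by $\tau P_0$. So we can define
\[
h[P_0,\ldots,P_j]=\sum_i(-1)^i[\tau P_0,\ldots,\tau P_i,P_i,\ldots,P_j],
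\]
chains with a repetition being zero. This is a homotopy between the identity and $\tau$. It descends to $\kappa_Q(E)|_R$, where $\tau$ is zero, so this complex is exact. By Theorem~\ref{gap}, the cycles and boundaries of $\kappa_Q(E)$ are local spaces with the same restriction to every $R<Q$. We conclude by Corollary~\ref{finite}.
\end{proof}

Say that $E$ is \emph{symmetric} if $\CC^k$ is given a unitary action of $\fS_d$, such that $E(W)\subset W\ot\CC^k$ is always stable under the diagonal action. A permutation $s$ conjugates $\cC_P$ to $\cC_{sP}$, so it maps $E|_P(W)$ to $E|_{sP}(W)$. Let $\Gamma_Q\subset\fS_d$ be the stabilizer of $Q$. Sorting the chains according to their last element, we get the identity of virtual $\Gamma_Q$-modules
\begin{equation}\label{moebius}
E|_Q(W)=\sum_{P\le Q}\kappa_P(E)(W).
\end{equation}
Here a complex stands for its Euler characteristic, and $\Gamma_Q$ permutes the summands. For $W=\Lambda_d$ the identity is also $G$-equivariant. We denote by $\tilde K_Q$ the group $K_Q\Gamma_Q$.

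\begin{proposition}\label{universal}
Let $E$ be a symmetric local space.
\begin{enumerate}
\item The $G$-module $E(\Lambda_d)^{\fS_d}$ is given by a universal expression of degree $d$. The terms of length $\ell$ are those contributed by the $\kappa_Q(E)$ with $|Q|=\ell$.
\item If $V_{d,\mu}\neq 0$, its multiplicity in $E(\Lambda_d)^{\fS_d}$ is $\dim E(W_\mu)^{\fS_d}$. As a function of $\mu$, this dimension is a finite integer combination of functions $\dim\Hom_{\tilde K_Q}(F,W_\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take invariants in \eqref{moebius}, for the partition $\hat1$. We get
\[
E(W)^{\fS_d}=\sum_Q\sum_j(-1)^jH_j\big(\kappa_Q(E)(W)\big)^{\Gamma_Q},
\]
where $Q$ runs over the partitions modulo $\fS_d$. Each term is a linear functor on the representations of $\tilde K_Q$. Since $K_Q$ has finite index in $\tilde K_Q$, Lemma~\ref{connected} shows that this functor vanishes on almost all irreducible representations. It is therefore a finite sum of functors $\Hom_{\tilde K_Q}(F,-)$, with $F$ irreducible. Together with $\Lambda_d=\bigoplus_\mu V_{d,\mu}\ot W_\mu$, this proves the second claim.

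The group $\tilde K_Q$ is a product of wreath products of groups $K_a$ with symmetric groups. So $F$ is induced from a representation $\bigotimes_i(W_{\mu_i}^{\ot|\pi_i|}\ot[\pi_i])$ of a subgroup $\prod_iK_{a_i}\wr\fS_{|\pi_i|}$, where $[\pi_i]$ is a Specht module and $\sum|\pi_i|=|Q|$. By Frobenius reciprocity,
\[
\Hom_{\tilde K_Q}(F,\Lambda_d)=\bigotimes_iS_{\pi_i}(V_{a_i,\mu_i}),
\]
except that $\pi_i$ must be transposed when $W_{\mu_i}$ is odd under $-1\in K_{a_i}$. This parity is independent of $X$, and the first claim follows.
\end{proof}

\subsection{An exponential formula}

The proposition applies to $N^r$, and in this case the answer has a multiplicative structure. If $\gamma=\sum c_\mu W_\mu$ is a virtual representation of $K_d$ (a finite sum), let $V_d(\gamma)=\sum c_\mu V_{d,\mu}$. As usual, the total symmetric power $\Sym$ is extended to virtual graded modules by $\Sym(A-B)=\Sym(A)/\Sym(B)$. We let $\sigma_0=\varnothing$.

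\begin{theorem}\label{rings}
There are virtual representations $\gamma_{d,r}$ of $K_d$, independent of $X$, such that for every $X$ in the series
\[
1+\sum_{1\le r\le d}\big(I_d(\sigma_{r-1})/I_d(\sigma_r)\big)^\vee\,t^rz^d
=\Sym\Big(\sum_{1\le r\le d}V_d(\gamma_{d,r})\,t^rz^d\Big).
\]
\end{theorem}

\begin{proof}
The spaces $N^r(\Lambda_d)$ filter $V^{\ot d}$. Let $g_d$ be the associated graded $G\times\fS_d$-module, the variable $t$ recording $r$. By Lemma~\ref{dual}, the left hand side is $1+\sum g_d^{\fS_d}z^d$. The restriction
\[
N^r|_Q(\Lambda_d)=\sum_{P\le Q,\ |P|\le r}V_P
\]
is the $r$-th step of the tensor product of the filtrations attached to the blocks of $Q$. So \eqref{moebius} yields
\begin{equation}\label{rec}
\bigotimes_{B\in Q}g_{|B|}=\sum_{P\le Q}k_P,\qquad\text{where}\quad
k_P=\sum_r\big(\kappa_P(N^r)-\kappa_P(N^{r-1})\big)(\Lambda_d)\,t^r .
\end{equation}

On the other hand, define virtual graded $G\times\fS_d$-modules $c_d$ recursively by
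\begin{equation}\label{species}
g_d=\sum_Pc_P,\qquad c_P=\bigotimes_{B\in P}c_{|B|}.
\end{equation}
(We represent virtual modules by superspaces, and permute the factors with the sign rule.) Multiplying over the blocks of $Q$, we see that the $c_P$ satisfy the same relations \eqref{rec} as the $k_P$. By induction on $Q$, we get $c_Q=k_Q$ as virtual $G\times\Gamma_Q$-modules. In particular $c_d=k_{\hat1}$.

Define the coefficient of $W_\mu$ in $\gamma_{d,r}$ to be the virtual dimension of
\[
\big(\kappa_{\hat1}(N^r)-\kappa_{\hat1}(N^{r-1})\big)(W_\mu)^{\fS_d}.
\]
It is independent of $X$, and it vanishes for almost all $\mu$ by Lemma~\ref{connected}. Then $c_d^{\fS_d}=\sum_rV_d(\gamma_{d,r})t^r$, and taking invariants in \eqref{species} gives the formula.
\end{proof}

Thus the coordinate rings of the secant varieties of one sufficiently large $X$, up to degree $d$, determine those of the whole series up to degree $d$, as modules.

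\section{Decomposition formulas: syzygies}

Let $\mathcal S=\Sym(V^\vee)$, and consider the space of minimal $p$-th syzygies of degree $d$,
\[
T_{p,d}(\sigma_r)=\Tor_p^{\mathcal S}(\CC[\sigma_r],\CC)_d .
\]
Theorem~\ref{rings} only determines the alternating sum of these spaces over $p$. Theorem~\ref{gap} allows us to separate them.

\begin{theorem}\label{syz}
Fix $r$, $p$ and $d$.
\begin{enumerate}
\item There is a universal expression of degree $d$ which equals $T_{p,d}(\sigma_r)^\vee$ for every $X$ in the series.
\item One has $T_{p,d}(\sigma_r)^\vee=\bigoplus_\mu b_\mu V_{d,\mu}$ for integers $b_\mu$ independent of $X$, and the series $\sum_\mu b_\mu x_1^{\mu_1}\cdots x_d^{\mu_d}$ is a rational function.
\end{enumerate}
The same statements hold for $\CC[\sigma_r]_d^\vee$ and $I_d(\sigma_r)^\vee$.
\end{theorem}

\begin{proof}
For $J\subset\{1,\ldots,d\}$, let $N_J(W)$ be the sum of the $W^{K_P}$ over the partitions $P$ made of the singletons of $J$ and of at most $r$ other blocks. Clearly $N_J\subset N_{J'}$ for $J\subset J'$. Hence the symmetric local spaces
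\[
E^p(W)=\bigoplus_{|J|=p}N_J(W)\ot e_J\subset W\ot\wedge^p\CC^d
\]
form a complex under exterior multiplication by $e_1+\cdots+e_d$. By Lemma~\ref{dual},
\[
E^p(\Lambda_d)^{\fS_d}=\CC[\sigma_r]_{d-p}^\vee\ot\wedge^pV .
\]
The differential moves one factor from the symmetric to the exterior power. Up to non zero scalars, this is the dual of the Koszul complex, so its cohomology is $T_{p,d}(\sigma_r)^\vee$. By Theorem~\ref{gap}, the cocycles and coboundaries of $E^\bullet$ are symmetric local spaces. We apply Proposition~\ref{universal} to both and subtract. For the coordinate ring and the ideal we apply it to $N^r$ and $N^d$.

It remains to see that $\sum_\mu\dim\Hom_L(F,W_\mu)x^\mu$ is rational, for a representation $F$ of a closed subgroup $L\subset K_d$. The sum $\mathcal A=\bigoplus_\mu W_\mu$ is a finitely generated $K_d$-algebra, graded by $\mu$. For $U(d)$ and $Sp(d)$ it is the algebra of Cartan products. (For $U(d)$ we keep only the weights of sum zero, since the others have no invariants under the diagonal torus.) For $O(d)$ it is the algebra of $GL_d$-highest weight vectors in the quotient of $\CC[\CC^d\ot\CC^d]$ by the $O(d)$-invariants of positive degree \cite{KV}, which is finitely generated by \cite{Gr}. By Hilbert's theorem, $\Hom_L(F,\mathcal A)$ is a finite module over the finitely generated algebra $\mathcal A^L$. Its Hilbert series is therefore rational.
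\end{proof}

For $r=1$ the coordinate ring is Koszul \cite{BK}, so that $T_{p,d}(X)=0$ for $d>2p$ \cite{ACI}. A single finite formula then gives the whole module of $p$-th syzygies of all the Pl\"ucker embeddings, and another one those of all the spinor varieties.

\begin{corollary}
For $n$ (and $m$) large enough, the Betti number $\dim T_{p,d}(\sigma_r)$ is a fixed polynomial in $\dim V_\omega,\ldots,\dim V_{d\omega}$, whose coefficients are rational functions of $n$ (and $m$).
\end{corollary}

\begin{proof}
The dimension of a standard product is a polynomial in the $\dim V_{a,\mu}$. For fixed $a$ and $\mu$, the product given by Weyl's formula for $\dim V_{a,\mu}/\dim V_{a\omega}$ telescopes to a rational function.
\end{proof}

\section{Minors}

By Lemma~\ref{dual}, the variety $\sigma_r$ has no equation of degree at most $r$. Its equations of degree $r+1$ are the symmetric multilinear forms $f$ such that $f(x,x,\cdot,\ldots,\cdot)=0$ for all $x\in X$ (see \cite{LM}). For matrices of rank one these are spanned by the minors of size $r+1$, and we call them \emph{minors} in general. Let $J_r\subset I(\sigma_r)$ be the ideal they generate. We write $p_{ij}$ for the projector $p_P$ when $\{i,j\}$ is the only block of $P$ which is not a singleton.

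\subsection{The ideal of minors}

\begin{theorem}\label{minors1}
Let $d>r$. The module $(I_d(\sigma_r)/(J_r)_d)^\vee$ is given by a universal expression whose terms have length less than $r$. The same holds for
\[
\CC[\sigma_r]_d^\vee-\bigoplus S^{k_1}V_\omega\ot S^{k_2}V_{2\omega}\ot\cdots,
\]
where the sum is over the sequences with $\sum k_a=r$ and $\sum ak_a=d$. For spinor varieties, $G(n,2n)$ and $LG(n,2n)$, this implies that when $n\to\infty$,
\[
\dim(\mathcal S/J_r)_d=\big(1+O(n^{-1/2})\big)\dim\CC[\sigma_r]_d .
\]
\end{theorem}

\begin{proof}
Consider the symmetric local space
\[
E(W)=\bigcap_{|A|=r+1}\ \sum_{\{i,j\}\subset A}p_{ij}W ,
\]
where $A$ runs over the subsets of $\{1,\ldots,d\}$. It contains $N^r$. By Lemma~\ref{dual} in degree $r+1$, the space $E(\Lambda_d)^{\fS_d}$ is the orthogonal of $(J_r)_d$. The restriction $E|_Q$ is obtained by keeping only the pairs contained in a block of $Q$.

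If $|Q|>r$, some $A$ contains no such pair, so $E|_Q=N^r|_Q=0$. If $|Q|=r$, each such pair is the only one in some $A$. The corresponding subgroups generate $K_Q$, so $E|_Q=N^r|_Q=p_Q$. Hence $\kappa_Q(E)$ and $\kappa_Q(N^r)$ both vanish for $|Q|>r$, and both reduce to $p_Q$ for $|Q|=r$. The first two claims follow from Proposition~\ref{universal}.

In the three cases of the last claim, the character of $K_d$ on $\Lambda_d$ is $\phi^n$, where $\phi(g)=\det(1+g)$ is computed in $\CC^d$, $\CC^d\oplus(\CC^d)^\vee$ or $\CC^{2d}$. This function is non negative, with a unique and non degenerate maximum at $g=1$. By Laplace's method,
\[
\dim\Hom_{\tilde K_Q}(F,\Lambda_d)\sim C\,\phi(1)^n\,n^{-\dim K_Q/2},\qquad C>0 .
\]
A partition with less than $r$ blocks is refined by one with $r$ blocks, whose group has smaller dimension. This gives the estimate.
\end{proof}

For $r=2$, the theorem says that in each degree the cubics generate the ideal up to a fixed finite list of irreducible modules $V_{d,\mu}$.

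\subsection{The scheme defined by the minors}

A point $x\in X$ is a subspace $E_x$ of the natural representation of $G$. We measure the distance between two points by $\delta(x,y)=\dim E_x/(E_x\cap E_y)$. For $r=2$, the smooth points of the secant varieties of Grassmannians and spinor varieties were studied in terms of this distance in \cite{GS,Ga}.

\begin{theorem}\label{minors2}
For each $r$ there is a constant $\delta_r$, independent of $X$, with the following property. Let $x_1,\ldots,x_r$ be non zero vectors in the cone over $X$, at mutual distances at least $\delta_r$. Then $\sigma_r$ is smooth of dimension $r(\dim X+1)-1$ at $x_1+\cdots+x_r$, and its ideal is generated by the minors near that point.
\end{theorem}

\begin{proof}
Since the minors vanish as soon as some $x_a$ is repeated, the Zariski tangent space at $\sum x_a$ to the affine scheme defined by $J_r$ is
\[
\Theta(x)=\{w\in V:\ x_1\cdots x_rw\in N^r(\Lambda_{r+1})\}.
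\]
It contains the affine tangent spaces $\hat T_{x_a}X$. We claim that $\Theta(x)$ is their direct sum. By Terracini's lemma its dimension is then that of the cone over $\sigma_r$, and the theorem follows. The claim is an open and $G$-invariant condition on $x\in X^r$.

{\it First step: reduction to weight vectors.} We may suppose $r\ge2$ for this step. Assume that all the distances exceed $2rk$. We construct $k$-dimensional subspaces $L_a\subset E_{x_a}$ whose sum $L$ is direct and satisfies $L\cap E_{x_a}=L_a$. When $G$ preserves a bilinear form, we also ask $L$ to be isotropic. It suffices to add one vector at a time to $L_a$, chosen in $E_{x_a}\cap L^\perp$ (in $E_{x_a}$ if there is no form), and outside $L+E_{x_b}$ for all $b\ne a$. This is possible, because inside $E_{x_a}$ the first space has codimension at most $rk$, while the others cut out subspaces of codimension more than $rk$.

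Choose a maximal torus preserving each $L_a$. A one-parameter subgroup degenerates each $E_{x_a}$ to the sum of $L_a$ and of a subspace of the invariant complement of $L$. A second one degenerates these sums to fixed points $x'_a$ of the torus. We still have $L\cap E_{x'_a}=L_a$, so $\delta(x'_a,x'_b)\ge k$. It is therefore enough to prove the claim when the $x_a$ are unit weight vectors for the standard torus, at large mutual distances. Below, $o(1)$ denotes a quantity which tends to zero when these distances grow, uniformly in all the other data.

{\it Second step: an estimate.} For a weight vector $w\in V$, let $2\ell_a(w)$ be the $\ell^1$-distance between the weights of $w$ and $x_a$, in the standard coordinates. Note that $\ell_a(x_b)\ge\delta(x_a,x_b)/2$. Using the Weyl group to move $x_a$ to $1\in\wedge H$, the condition $\ell_a(w)=j$ becomes $w\in\wedge^{2j}H$. So $\hat T_{x_a}X$ is the sum of the weight spaces with $\ell_a\le1$, and the sum of these tangent spaces is direct. Moreover, for a unit vector $w$ with $\ell_a(w)=j$, the rotation $R_\theta\in SO(2)\subset K_2$ satisfies
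\[
\langle R_\theta(w\ot x_a),w\ot x_a\rangle=\cos^{2j}\theta .
\]
Hence each $SO(2)$-isotypic component of $w\ot x_a$ has squared norm at most
\begin{equation}\label{beta}
\beta(j)=\binom{2j}{j}4^{-j}.
\end{equation}
This sequence decreases to zero, and $\beta(2)=3/8$.

{\it Third step.} The space $\Theta(x)$ is stable under the torus. If the claim fails, it contains a unit weight vector $w$ with $\ell_a(w)\ge2$ for all $a$. Let
\[
\xi=w\ot x_1\ot\cdots\ot x_r,\qquad\eta=\sum_{s\in\fS_{r+1}}s\xi ,
\]
the factors being numbered from $0$ to $r$. The vectors $w,x_1,\ldots,x_r$ are orthonormal, so $\langle\eta,\xi\rangle=1$. By Theorem~\ref{gap}, the projector $N^r$ in degree $r+1$ has the form
\[
N^r=\sum_{a<b}p_{ab}+\sum_{|Q|<r}u_Q,\qquad u_Q\in\cC_Q ,
\]
where the $u_Q$ are independent of $X$.

Suppose that two indices $a,b\ge1$ lie in the same block of a partition $Q$. An element of $\cC_Q$ is a limit of elements supported on finitely many representations of $K_Q$, and these involve finitely many characters of the group of rotations in the plane $(a,b)$. By \eqref{beta}, applied to $x_b\ot x_a$, any fixed element of $\cC_Q$ thus sends $\xi$ to a vector of norm $o(1)$. This applies to all the $u_Q$, and to the $p_{ab}$ with $a,b\ge1$. Since $N^r\eta=\eta$, we obtain
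\[
1=\langle\eta,N^r\xi\rangle=\sum_{a=1}^r\langle\eta,p_{0a}\xi\rangle+o(1).
\]
Only the identity and the transposition $(0\,a)$ contribute to $\langle\eta,p_{0a}\xi\rangle$, which therefore equals $2\|p_{0a}\xi\|^2\le2\beta(\ell_a(w))$. By the triangle inequality, all the $\ell_a(w)$ are large with at most one exception. We conclude that $1\le3/4+o(1)$, a contradiction.
\end{proof}

\section{Spinors in low degrees}

For spinor varieties, the diagonal subgroup of $O(d)$ and $\fS_d$ generate the group $B_d$ of signed permutations. Howe duality gives
\[
S^d\Delta_+=\bigoplus_\mu\dim(W_\mu^{B_d})\,V_{d,\mu}.
\]
The module $W_{(l)}$ is the degree $l$ part of $\CC[y_1,\ldots,y_d]/(y_1^2+\cdots+y_d^2)$, and for $l\ge1$ its twist by the determinant is $W_{(l,1^{d-2})}$. The basic invariants of $B_d$ have degrees $2,4,\ldots,2d$, and its basic anti-invariant has degree $d^2$.

Take $d=4$ and write $\theta_i=\epsilon_1+\cdots+\epsilon_i$. By \eqref{weight}, the highest weights of $V_{4,(j,i)}$ and $V_{4,(j,1,1)}$ are $\theta_{n-i}+\theta_{n-j}$ and $2\omega_{n-1}+\theta_{n-j}$. We obtain the conjecture of \cite[Section 5.3]{M}, together with the two series predicted there.

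\begin{proposition}
The multiplicities $e_{i,j}$ of $V_{\theta_{n-i}+\theta_{n-j}}$ and $f_j$ of $V_{2\omega_{n-1}+\theta_{n-j}}$ in $S^4\Delta_+$ are independent of $n$, and
\[
\sum_je_{0,j}x^j=\frac1{(1-x^4)(1-x^6)(1-x^8)},\qquad\sum_jf_jx^j=x^{16}\sum_je_{0,j}x^j .
\]
\end{proposition}

The anti-invariant also produces minors of every degree. A polynomial which is invariant under the rotations in a coordinate plane is invariant under the reflections in that plane. So all the $p_{ij}$ vanish on $W_{(l,1^{d-2})}$, and taking $l=d^2$ we get:

\begin{proposition}
For $d\ge2$ and $n\ge d^2$, the space $I_d(\sigma_{d-1})$ contains the dual of the module of highest weight $(d-2)\omega_{n-1}+\theta_{n-d^2}$.
\end{proposition}

For $d=2$ this starts with the quadric in type $D_4$, and for $d=3$ with Manivel's cubics in type $D_9$.

Let us compute the first terms in Theorem~\ref{rings}. Clearly $\gamma_{d,1}=W_0$, and setting $t=1$ shows that $\sum_r\gamma_{d,r}=0$ for $d\ge2$. For $d=3$, the only irreducible representations with an $O(2)\times O(1)$-invariant are the $W_{(2k)}$, and this invariant is $y_3^{2k}$. Its symmetrization vanishes only for $k=1$, which is Gleason's relation. Hence
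\[
\gamma_{2,2}=-W_0,\qquad\gamma_{3,2}=-W_0-W_{(2)},\qquad\gamma_{3,3}=W_{(2)},
\]
and the coefficient of $t^3z^3$ in Theorem~\ref{rings} is \eqref{cubic}.

Finally, the theorem of \cite[Section 6]{M} asserts that $V_{\theta_n+\theta_{n-2k}}$ has multiplicity one in $\CC[\sigma_2]_4^\vee$ for all even $k$. This would force $\gamma_{4,2}$ to be an infinite sum. In fact \emph{the multiplicity is two for every even $k\ge4$ with $2k\le n$}. Indeed, let $z_i=y_i^2$. By Lemma~\ref{dual}, the multiplicity is the dimension of the span of $\sum_iz_i^k$ and $\sum_{i<j}(z_i+z_j)^k$ on the hyperplane $z_1+\cdots+z_4=0$. In the coordinates $a=z_1+z_2$, $b=z_1+z_3$, $c=z_1+z_4$, these polynomials are non zero multiples of
\[
\sum_{\pm,\pm}(a\pm b\pm c)^k\qquad\text{and}\qquad a^k+b^k+c^k .
\]
Only the first one involves $a^{k-2}b^2$, so they are independent. In particular $V_{2\omega_8}$ is not a module of quartic equations of the secant variety in type $D_8$.

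\begin{thebibliography}{99}

\bibitem{ACI} Avramov L., Conca A., Iyengar S., Free resolutions over commutative Koszul algebras, {\it Math. Res. Lett.} {\bf 17} (2010).

\bibitem{BG} Boutet de Monvel-Berthier A., Georgescu V., Graded $C^*$-algebras in the $N$-body problem, {\it J. Math. Phys.} {\bf 32} (1991).

\bibitem{BK} Brion M., Kumar S., Frobenius splitting methods in geometry and representation theory, Birkh\"auser, 2005.

\bibitem{CDEST} Chiu C., Draisma J., Eggermont R., Seynnaeve T., Tairi N., Topological Noetherianity of the infinite half-spin representations, {\it Forum Math. Sigma} {\bf 13} (2025), e75.

\bibitem{DE} Draisma J., Eggermont R., Pl\"ucker varieties and higher secants of Sato's Grassmannian, {\it J. Reine Angew. Math.} {\bf 737} (2018), 189--215.

\bibitem{Ga} Galgano V., Identifiability and singular locus of secant varieties to spinor varieties, arXiv preprint, 2023.

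\bibitem{GS} Galgano V., Staffolani R., Identifiability and singular locus of secant varieties to Grassmannians, arXiv preprint, 2022.

\bibitem{Gl} Gleason A., Measures on the closed subspaces of a Hilbert space, {\it J. Math. Mech.} {\bf 6} (1957), 885--893.

\bibitem{Gr} Grosshans F., Algebraic homogeneous spaces and invariant theory, {\it Lecture Notes in Math.}, Vol.~1673, Springer, 1997.

\bibitem{H1} Howe R., Remarks on classical invariant theory, {\it Trans. Amer. Math. Soc.} {\bf 313} (1989), 539--570.

\bibitem{H2} Howe R., Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, {\it Israel Math. Conf. Proc.} {\bf 8} (1995), 1--182.

\bibitem{KV} Kashiwara M., Vergne M., On the Segal--Shale--Weil representations and harmonic polynomials, {\it Invent. Math.} {\bf 44} (1978), 1--47.

\bibitem{LM} Landsberg J.M., Manivel L., On the ideals of secant varieties of Segre varieties, {\it Found. Comput. Math.} {\bf 4} (2004), 397--422.

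\bibitem{LW} Landsberg J.M., Weyman J., On secant varieties of compact Hermitian symmetric spaces, arXiv:0802.3402.

\bibitem{LaM} Lastres M., Moudgalya S., Geometry of free fermion commutants, arXiv:2604.05031.

\bibitem{La} Laudone R., Syzygies of secant ideals of Pl\"ucker-embedded Grassmannians are generated in bounded degree, arXiv:1803.04259.

\bibitem{M} Manivel L., On spinor varieties and their secants, {\it SIGMA} {\bf 5} (2009), 078.

\bibitem{MM} Manivel L., Micha{\l}ek M., Secants of minuscule and cominuscule minimal orbits, arXiv:1401.1956.

\bibitem{Sn} Snowden A., Syzygies of Segre embeddings and $\Delta$-modules, {\it Duke Math. J.} {\bf 162} (2013), 225--277.

\bibitem{Y} Yuncken R., Foliation $C^*$-algebras on multiply fibred manifolds, arXiv:1012.2023.

\end{thebibliography}
\end{document}
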